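\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\DeclareMathOperator{\fil}{Fill}

\begin{document}
\title{A short proof of completeness for covering maps of the annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iglesias, Portela, Rovella and Xavier proved that a covering map of the open annulus of degree $d$, $|d|>1$, which sends an essential continuum into itself has as many Nielsen classes of each period as $z^d$. We give a shorter proof, with no semiconjugacy, no extension to the closed annulus and no invariant connectors. We also prove, by a brief prime end argument, the fixed point theorem for orientation reversing homeomorphisms on which the hardest case depends.
\end{abstract}

\maketitle

\section{Introduction.}

The $n$-th iterate of a circle map of degree $d$ has at least $|d^n-1|$ fixed points. Shub \cite{shub} asked whether this exponential growth persists on the two-sphere. Continuity is not enough, since $(r,\theta)\mapsto(2r,2\theta)$ is a covering of the punctured plane without periodic points. Pugh and Shub \cite{ps} recovered the growth for $C^1$ maps of degree two that preserve latitudes. For coverings of the open annulus, Iglesias, Portela, Rovella and Xavier \cite{iprx2} found that a topological hypothesis is sufficient. The survey \cite{xavier} describes later developments.

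Some definitions are needed to state their result. The \emph{degree} of a self-map $f$ of the open annulus $A$ is the integer by which $f$ multiplies $H_1(A,\Z)\simeq\Z$. A set $K\subset A$ is \emph{essential} if the first homology of each of its neighbourhoods maps onto $H_1(A,\Z)$. A map of degree $d$ is \emph{complete} if it has the same number of Nielsen classes of each period as the circle map $m_d(z)=z^d$. These classes are recalled in Section \ref{niel}.

\begin{thm}[\cite{iprx2}]\label{main}
Let $f$ be a covering map of $A$ onto itself whose degree $d$ satisfies $|d|>1$. If $f(K)\subset K$ for some essential compact set $K$, then $f$ is complete.
\end{thm}

In particular $K$ may be any essential continuum. The companion result of \cite{iprx2} on the location of the periodic points is not considered here.

The task is to find a fixed point for each lift of $f$ to the plane. The proof in \cite{iprx2}, which is also the one outlined in \cite{xavier}, takes from \cite{iprx1} a semiconjugacy to $m_d$, its surjectivity, and the existence of invariant connectors. It extends $f$ to the closed annulus by the Schoenflies theorem and compactifies the lift. It then applies Brouwer's theorem \cite{brouwer} if orientation is preserved. If orientation is reversed, it applies Kuperberg's extension \cite{kuperberg} of a theorem of Bell \cite{bell78}.

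In Section \ref{proof} these constructions are replaced by one estimate on a rectangle, after which each of three cases takes a few lines. If $f$ interchanges the ends of $A$, the rectangle has nonzero index; this observation comes from \cite{iprx3}. If $f$ fixes the ends and $d>1$, connectedness gives a bounded orbit, and we use Brouwer's theorem as in \cite{iprx2}. If $f$ fixes the ends and $d<-1$, an explicit compression of the plane produces a continuum to which Bell's theorem applies. Kuperberg's theorem is not needed.

Quoting Bell's theorem would end the proof there. It carries the real difficulty of the last case, however, so we prove it in Section \ref{bellsec}. The only results taken on trust in this paper are Brouwer's theorem, the Lefschetz--Hopf formula, and textbook facts about plane topology and prime ends.

Section \ref{bellsec} draws on several sources. Prime ends entered this subject with Cartwright and Littlewood \cite{cl}. Passing to a minimal invariant continuum, which is then approached by a dense channel, goes back to Bell \cite{bell67}; see \cite{memoir}. The closest treatment known to us is that of Blokh and Oversteegen \cite{bo} for maps of degree $-2$, which they note can be adapted to homeomorphisms. They work with composants and modify the map so that a ray becomes invariant. We use neither device, nor Bell's theory of variation. Instead we play two channels against each other, adapting the first-entry argument that produces homoclinic points on the sphere (see \cite{oliveira} and \cite[Section 5]{lcs}). We have not determined how much of this last step is implicit in \cite{bell78}.

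\medskip
{\bf Notations.} We take $A=(\R/\Z)\times\R$, with universal covering $\pi:\R^2\to A$, and put $\tilde K=\pi^{-1}(K)$. For $z\in\R^2$ and $k\in\Z$, the point $z+(k,0)$ is written $z+k$. A lift $F=(F_1,F_2)$ of a map of degree $d$ satisfies $F(z+1)=F(z)+d$. For a continuum $Y\subset\R^2$, $\fil(Y)$ is the complement of the unbounded component of $\R^2\setminus Y$.

\section{Background on Nielsen classes.}\label{niel}

Two periodic points $p,q$ of $f$ are \emph{Nielsen equivalent} if, for some iterate $f^n$ fixing both, there is a path $\gamma$ from $p$ to $q$ that is homotopic to $f^n(\gamma)$ with fixed endpoints. The \emph{period} of a class is the least period of its points. The following criterion is standard (compare \cite[Corollary 1]{iprx2}).

\begin{lemma}\label{lifts}
Let $f:A\to A$ have degree $d$, $|d|>1$. If all lifts of all iterates of $f$ have fixed points, then $f$ is complete.
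\end{lemma}

\begin{proof}
Fix a lift $F$. If $f^n(p)=p$ and $\pi(\tilde p)=p$, then $F^n(\tilde p)=\tilde p+l$ for some $l\in\Z$. Give $p$ the label
$$\theta(p)=\frac{l}{d^n-1}\in\R/\Z .$$
Replacing $\tilde p$ by $\tilde p+j$ adds $j(d^n-1)$ to $l$, and replacing $n$ by $mn$ multiplies $l$ by $(d^{mn}-1)/(d^n-1)$. So the label depends only on $p$. Lifting paths shows that two fixed points of $f^n$ are equivalent exactly when they have lifts with the same $l$, that is, when their labels agree.

The numbers $l/(d^n-1)$ are the fixed points of $m_d^n$ in $\R/\Z$. Each of them labels a fixed point of $f^n$, because the lift $F^n-l$ has a fixed point. Hence $\theta$ is a bijection from the classes of $f$ to the periodic points of $m_d$, and a class contains a fixed point of $f^n$ if and only if $m_d^n$ fixes its label. The bijection therefore preserves periods. For $m_d$ itself, with the lift $x\mapsto dx$, every periodic point is its own label and so forms a class by itself.
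\end{proof}

\section{Proof of completeness.}\label{proof}

We use two fixed point theorems. The first is classical, and the second is proved in Section \ref{bellsec}.

\begin{thm}[Brouwer \cite{brouwer}]\label{brouwer}
An orientation preserving homeomorphism of $\R^2$ with a bounded forward orbit has a fixed point.
\end{thm}

\begin{thm}[Bell \cite{bell78}]\label{bell}
If $h$ is an orientation reversing homeomorphism of $\R^2$ and $Y$ is a continuum with $h(Y)\subset Y$, then $h$ has a fixed point in $\fil(Y)$.
\end{thm}

We also need the simplest index computation.

\begin{lemma}\label{rect}
Let $Q=[-a,a]\times[-b,b]$ and let $G:Q\to\R^2$ be continuous. Suppose that the first coordinate of $G(z)-z$ is positive on one vertical side and negative on the other, and that the second is positive on one horizontal side and negative on the other. Then $G(z)-z$ has winding number $\pm1$ along $\partial Q$. In particular $G$ has a fixed point.
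\end{lemma}

\begin{proof}
For a suitable choice of signs, the linear homotopy from $G(z)-z$ to the field $(\pm x,\pm y)$ has no zero on $\partial Q$.
\end{proof}

From now on $f$ and $K$ are as in Theorem \ref{main}, and $F$ is any lift of $f$. Then $F$ is a homeomorphism of $\R^2$ and $F(\tilde K)\subset\tilde K$. Having $|d|$ sheets, $f$ is proper and onto, so it fixes the two ends of $A$ or interchanges them. When it fixes them, $F$ preserves orientation if and only if $d>0$.

Choose $L\geq1$ with $\tilde K\subset\{|y|\leq L\}$. The function $F_1(x,y)-dx$ is periodic in $x$, so its modulus is at most $M-1$ on this strip, for some $M\geq1$. Since $|d|\geq2$,
\begin{equation}\label{far}
|x|\geq M,\ |y|\leq L\quad\Longrightarrow\quad
|F_1(x,y)|\geq|x|+1\ \text{ and }\ F_1(x,y)\text{ has the sign of }dx .
\end{equation}
Put $Q=[-M,M]\times[-L,L]$.

\begin{lemma}\label{cross}
Some continuum $C\subset\tilde K\cap Q$ meets both vertical sides of $Q$.
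\end{lemma}

\begin{proof}
The $1/n$-neighbourhood of $K$ contains a loop that is homologically nontrivial in $A$. Traversed repeatedly, this loop lifts to a curve on which $x$ takes all real values. The curve has a piece $C_n\subset\{|x|\leq M\}$ joining $x=-M$ to $x=M$. Let $C$ be a Hausdorff limit of a subsequence of the $C_n$.
\end{proof}

\subsection{The end interchanging case.}

\begin{lemma}\label{swap}
If $f$ interchanges the ends, then $F$ has a fixed point.
\end{lemma}

\begin{proof}
We may take $L$ so large that $F_2(x,L)<0<F_2(x,-L)$ for all $x$, and choose $M$ afterwards. By \eqref{far}, Lemma \ref{rect} applies to $F$ on $Q$.
\end{proof}

\subsection{The orientation preserving case.}

\begin{lemma}\label{pres}
If $f$ fixes the ends and $d>1$, then $F$ has a fixed point.
\end{lemma}

\begin{proof}
Let $C_\pm$ consist of the points of $C$ whose forward orbit enters $\{\pm x>M\}$. These two sets are open in $C$. Orbits of points of $C$ stay in $\tilde K$, so \eqref{far} shows that the sets are disjoint, and that they contain the points of $C$ on $x=M$ and on $x=-M$ respectively. As $C$ is connected, some point of $C$ lies in neither set. Its forward orbit stays in $Q$, and Theorem \ref{brouwer} applies.
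\end{proof}

\subsection{The orientation reversing case.}

\begin{lemma}\label{rev}
If $f$ fixes the ends and $d<-1$, then $F$ has a fixed point.
\end{lemma}

\begin{proof}
Attach to $Q$ the blocks $R_\pm=\{M\leq\pm x\leq M+1,\ |y|\leq L\}$, and let
$$Z=R_-\cup(\tilde K\cap Q)\cup R_+ .$$
Take $N$ with $F(Z)\subset[-N,N]^2$. Let $\psi$ be the orientation preserving homeomorphism of $\R^2$ that is the identity on $\{|x|\leq M\}$ and satisfies
$$\psi\bigl(\pm(M+t),\,y\bigr)=\Bigl(\pm\bigl(M+\tfrac tN\bigr),\ \frac{y}{1+Nt}\Bigr),\qquad t\geq0 .$$
Then $h=\psi\circ F$ reverses orientation.

By \eqref{far}, a point of $F(R_\pm)$ has the form $(\mp(M+t),y)$ with $1\leq t\leq N$ and $|y|\leq N$. Hence $h(R_\pm)\subset R_\mp$. A point of $F(\tilde K\cap Q)$ either lies in $\tilde K\cap Q$, where $\psi$ is the identity, or has the form $(\pm(M+t),y)$ with $0\leq t\leq N$ and $|y|\leq L$, and then $\psi$ sends it into $R_\pm$. Hence $h(Z)\subset Z$.

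It follows that the component $Y$ of $Z$ containing $R_-\cup C\cup R_+$ satisfies $h(Y)\subset Y$. By Theorem \ref{bell}, $h$ fixes a point $z$ of $\fil(Y)$, and this set lies in the rectangle $R_-\cup Q\cup R_+$. Since $h(R_\pm)\subset R_\mp$, we have $z\in Q$. Therefore $F(z)=\psi^{-1}(z)=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each iterate $f^n$ is a covering of degree $d^n$ that sends $K$ into itself. By Lemmas \ref{swap}, \ref{pres} and \ref{rev}, all its lifts have fixed points. Lemma \ref{lifts} finishes the proof.
\end{proof}

\section{Proof of Bell's theorem.}\label{bellsec}

Let $X\subset\R^2$ be a continuum with more than one point, and let $U$ be the component of $S^2\setminus X$ that contains $\infty$. Adding the circle of prime ends to $U$ gives a closed disk $\widehat U$. A \emph{crosscut} is an open arc in $U\setminus\{\infty\}$ that tends to a point of $X$ at each end. A \emph{gate} of a prime end $e$ is a crosscut whose closure in $\widehat U$ separates $e$ from $\infty$. Of two disjoint gates of $e$, one separates the other from $\infty$, and we write $c<c'$ when $c$ separates $c'$ from $\infty$. The word \emph{small} always refers to Euclidean diameter.

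The following facts are classical; see \cite[Chapter 2]{pommerenke} and \cite{mather}.

\begin{enumerate}
\item[(P1)] If a homeomorphism of the plane maps $X$ onto itself, its restriction to $U$ extends to a homeomorphism of $\widehat U$.
\item[(P2)] A path in $U$ that tends to a point of $X$ tends in $\widehat U$ to a prime end. Paths tending to different points tend to different prime ends. The diameter of a crosscut in $\widehat U$ tends to zero with its Euclidean diameter, so small gates of $e$ are close to $e$ in $\widehat U$.
\item[(P3)] The \emph{principal set} $\Pi(e)$, formed by the points of $X$ all of whose neighbourhoods contain gates of $e$, is a nonempty continuum.
\end{enumerate}

We add an elementary remark about a Jordan curve $\Gamma\subset\R^2$ that meets $X$.

\begin{enumerate}
\item[(P4)] If a gate $c$ of $e$ misses $\Gamma$ and cannot be joined to $\infty$ in $U\setminus\Gamma$, then $\Gamma$ contains a gate $c'$ of $e$ with $c'<c$. If $\Gamma$ contains any gate of $e$, it contains a least one.
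\end{enumerate}

The first assertion holds because a closed subset of an open disk that separates two points has a component that separates them. For the second, the gates preceding a given one all meet a fixed compact path in $U$, and such a path meets only finitely many components of $U\cap\Gamma$.

The contradiction will come from the next lemma.

\begin{lemma}\label{link}
Let $B,B'\subset\R^2$ be disjoint path connected sets. Let $\gamma$ be a path in $U\setminus B'$ whose two ends tend to points of $X\cap B$, and let $\gamma'$ be a path in $U\setminus B$ whose two ends tend to points of $X\cap B'$. Then the ends of $\gamma$ and $\gamma'$ do not alternate on the circle of prime ends.
\end{lemma}

\begin{proof}
Close $\gamma$ by a path in $B$ and $\gamma'$ by a path in $B'$. The resulting loops meet only in the compact subset $\gamma\cap\gamma'$ of $U$. Two loops in $S^2$ have even intersection number, whereas two paths in the disk $\widehat U$ with alternating ends have odd intersection number.
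\end{proof}

\begin{proof}[Proof of Theorem \ref{bell}]
Suppose that $h$ has no fixed point in $\fil(Y)$. By Zorn's lemma there is a minimal continuum $X\subset Y$ with $h(X)\subset X$. Then $h(X)=X$, and $X$ is not a point. Extend $h$ to $S^2$ by $h(\infty)=\infty$. Its fixed points form a compact subset $P$ of $U$.

By (P1), $h$ acts on the circle of prime ends, reversing orientation. So it fixes exactly two prime ends $e_-,e_+$ and interchanges the two arcs between them. It also preserves the order of the gates of each. The principal sets of $e_\pm$ are invariant continua, so minimality gives
\begin{equation}\label{dense}
\Pi(e_-)=\Pi(e_+)=X .
\end{equation}
As $h$ fixes no point of $X$, the closure of a small gate is disjoint from its image in the plane, and by (P2) also in $\widehat U$. Thus a small gate $c$ of $e_\pm$ either \emph{sinks}, meaning $c<h(c)$, or \emph{rises}, meaning $h(c)<c$.

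\medskip\noindent
{\bf Step 1: after renaming $e_\pm$ if necessary, all small gates of $e_+$ sink and all small gates of $e_-$ rise.}

It suffices to show that a small gate $c_-$ of $e_-$ and a small gate $c_+$ of $e_+$ never behave alike. By (P2), $P$ lies between them. Identify $\widehat U\setminus\{e_-,e_+\}$ with $\R\times[-1,1]$ so that $c_\pm=\{\pm1\}\times(-1,1)$. The map $h$ interchanges the two boundary lines. So for $s<1$ close to $1$, the rectangle $[-1,1]\times[-s,s]$ contains $P$ in its interior, its top side is mapped into $\{y<0\}$, and its bottom side is mapped into $\{y>0\}$.

If both gates sank, or both rose, Lemma \ref{rect} would show that $h$ has index $\pm1$ on this rectangle. But the rectangle contains all the fixed points of $h$ in $S^2$, so by the Lefschetz--Hopf formula the index is $1+\deg h=0$.

\medskip\noindent
{\bf Step 2: choice of a point of $X$.}

Put $g=h^2$. We claim that some path $J$ in $U$, starting at $\infty$, tends to a point $a\in X$ and to a prime end $\alpha$ such that
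\begin{equation}\label{point}
g(a)\neq a,\quad\text{and}\quad e_-,\ \alpha,\ g(\alpha),\ e_+\ \text{ are distinct and in this cyclic order.}
\end{equation}

Take a small gate $c$ of $e_+$. Then $c<h(c)<g(c)<gh(c)$. On one of the two arcs from $e_-$ to $e_+$, these gates have four distinct ends $\alpha,\alpha',g(\alpha),g(\alpha')$, in this order. Let $a,a'\in X$ be the endpoints of $c$ and $h(c)$ corresponding to $\alpha,\alpha'$; they are distinct. Let $J,J'$ be paths in $U$ that start at $\infty$ and end by following $c$ to $\alpha$ and $h(c)$ to $\alpha'$, respectively.

If $g$ fixed both $a$ and $a'$, the paths $J\cup g(J)$ and $J'\cup g(J')$ would contradict Lemma \ref{link} with $B=\{a\}$ and $B'=\{a'\}$. So $J$ or $J'$ has property \eqref{point}, and we call that path $J$.

\medskip\noindent
{\bf Step 3: the contradiction.}

Let $B$ be a small closed disk centred at $a$, and let $B'=g(B)$. Since $g(a)\neq a$, we may assume that
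$$B\cap B'=B'\cap J=B\cap g(J)=\emptyset .$$
Both $\partial B$ and $\partial B'$ meet $X$, because $X$ is connected. By \eqref{dense}, the interior of $B$ contains gates of $e_+$ and of $e_-$. By (P4), $\partial B$ contains a least gate $c_+$ of $e_+$ and a least gate $c_-$ of $e_-$. Then $g(c_+)$ and $g(c_-)$ are the least gates of $e_+$ and $e_-$ in $\partial B'$. Step 1 gives
$$c_+<g(c_+)\qquad\text{and}\qquad g(c_-)<c_- .$$
So no gate in $\partial B'$ precedes $c_+$, and no gate in $\partial B$ precedes $g(c_-)$. By (P4), $c_+$ can be joined to $\infty$ in $U\setminus B'$, and $g(c_-)$ can be joined to $\infty$ in $U\setminus B$.

Let $\gamma$ run from $\alpha$ to $\infty$ along $J$, then to $c_+$ within $U\setminus B'$, and then along $c_+$ to one of its ends $\beta_+$. Let $\gamma'$ run from $g(\alpha)$ to $\infty$ along $g(J)$, then to $g(c_-)$ within $U\setminus B$, and then along $g(c_-)$ to one of its ends $\beta_-$. These paths satisfy the hypotheses of Lemma \ref{link}.

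If $B$ is small enough, (P2) places $\beta_\pm$ so close to $e_\pm$ that, by \eqref{point}, the prime ends $\beta_-,\alpha,g(\alpha),\beta_+$ are in this cyclic order. Then the ends $\alpha,\beta_+$ of $\gamma$ alternate with the ends $g(\alpha),\beta_-$ of $\gamma'$, contradicting Lemma \ref{link}.
\end{proof}

Lemmas \ref{pres} and \ref{rev} both use that $F$ is a homeomorphism. The argument therefore does not answer the question in \cite{iprx2} of whether Theorem \ref{main} holds for maps that are not coverings.

\end{document}
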